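\documentclass[reqno,11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{slashed}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A Short Derivation of the Rescaled Expansion]
{The Rescaled Causal Perturbation Expansion: \\ A Short Derivation from a Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{{\mathscr{B}}}
\newcommand{\A}{{\mathscr{A}}}
\renewcommand{\O}{{\mathscr{O}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\mathrm{res}}}
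\newcommand{\PP}{{\mathrm{PP}}}
\newcommand{\pvm}{\frac{\PP}{m-m'}}

\begin{document}

\begin{abstract}
The fermionic projector describes the Dirac sea in a time-dependent external field.
Finster and Grotz computed its perturbation expansion to all orders and found that the
coefficients are quotients of gamma functions. We give a short, self-contained proof of
their theorem. A single geometric series yields all powers of the causal fundamental
solution. The coefficients are polynomials in the exponent, and evaluating them at~$-1/2$
gives the theorem. No induction over operator products, binomial summation or contour
integration is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec1}
In Dirac's picture of the vacuum~\cite{dirac}, every state of negative energy is filled.
This prescription rests on the conservation of energy, and so it does not apply to the equation
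\beq \label{dirac}
(i \slashed{\partial} + \B(x) - m)\, \Psi(x) = 0
\eeq
if the external potential~$\B$ depends on time. Finster~\cite{sea} showed that
{\em{causality}} can take the place of the energy. The advanced and retarded Green's
functions of~\eqref{dirac} are canonical, and their difference defines the causal
fundamental solution~$\tilde{k}_m$. The Dirac sea is then described by the negative
spectral subspace of~$\tilde{k}_m$. Finster and Grotz~\cite{grotz} rescaled the states of
this subspace so as to obtain a {\em{fermionic projector}}~$P_m$ with
\beq \label{idem}
P_m\, P_{m'} = \delta(m-m')\: P_m \:.
\eeq
Their main result~\cite[Theorem~4.1]{grotz} is a closed formula for every term of the
perturbation expansion of~$P_m$.

The original proof is combinatorial. The multiplicity and the sign of each operator product
in the odd powers of~$\tilde{k}_m$ are determined by an induction with several case
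distinctions~\cite[Lemma~4.4]{grotz}. The result is inserted into a Taylor series, and two
binomial sums are evaluated~\cite[Lemma~4.3]{grotz}. Later, Finster and
Tolksdorf~\cite[Section~3]{norm} simplified the construction by writing~$P_m$ as a contour
integral of the resolvent of~$\tilde{k}_m$; this is also the method of the
textbooks~\cite[\S2.1]{cfs} and~\cite{intro}. There the resolvent is expanded in powers
of~$\tilde{k}_m-k_m$, which is itself an infinite series. One obtains a procedure for computing
any given order by residues, but to our knowledge the closed formula has not been derived in this
way. For non-perturbative constructions we refer to~\cite{infinite, hadamard}.

Our aim is to prove the closed formula with almost no computation. We use two elementary
observations. First, in a suitable notation with an involution~$\kappa$ and a vertex~$v$,
the generating function for the powers of~$\tilde{k}_m$ is
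\[ \big( (\kappa - \lambda) + v\,(\kappa-\lambda)\,v \big)^{-1} \:. \]
In the geometric series for this inverse, {\em{each operator product occurs once}}, so
that nothing is left to count. Second, the coefficients of~$\tilde{k}\,(\tilde{k}^2)^\alpha$
are {\em{polynomials in~$\alpha$}}. Hence the formula for integer~$\alpha$ remains true
for~$\alpha=-1/2$, and this is the theorem (see Theorem~\ref{mainthm} and Lemma~\ref{lemmapower}).

The idea of working with a resolvent is taken from~\cite{norm}, and the extension from integer
to complex exponents is the usual polynomial argument for binomial
identities~\cite[\S5.1]{GKP}. The preparatory formulas are due to~\cite{sea, grotz}.
We reprove all of them, using manipulations which are familiar from the $K$-matrix of
scattering theory (see for example~\cite{newton}). What we believe to be new is the above form
of the generating function and the resulting proof. Just as in~\cite{grotz, norm}, all expansions are
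formal power series in~$\B$, and their convergence is not discussed.

In Section~\ref{sec2} we derive the multiplication rules and the expansion of~$\tilde{k}_m$.
Section~\ref{sec3} contains the definition of the fermionic projector and the proof
of~\eqref{idem}. The main theorem is stated and proved in Section~\ref{sec4}, and
Appendix~\ref{appA} displays the lowest orders.

\section{The Causal Fundamental Solution and the Multiplication Rules} \label{sec2}
Throughout, masses are positive, the signature is~$(+---)$, $\epsilon$ denotes the sign
function and~$\PP$ the principal value. The {\em{free factors}}~$p_m$, $k_m$ and~$s_m$
act in momentum space as multiplication by
\begin{gather*}
p_m(q) = (\slashed{q}+m)\: \delta(q^2-m^2)\:, \qquad k_m(q) = \epsilon(q^0)\: p_m(q)\:, \\
s_m(q) = (\slashed{q}+m)\: \frac{\PP}{q^2-m^2} \:.
\end{gather*}
The advanced and retarded Green's functions of the vacuum are
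$s_m^\vee = s_m + i \pi k_m$ and $s_m^\wedge = s_m - i \pi k_m$.
With interaction, the Green's functions and the causal fundamental solution are defined by
\beq \label{ktildef}
\tilde{s}^\vee_m = (1+s_m^\vee \B)^{-1} s_m^\vee\:, \qquad
\tilde{s}^\wedge_m = s_m^\wedge\, (1+\B s_m^\wedge)^{-1}\:, \qquad
\tilde{k}_m = \frac{1}{2 \pi i} \big( \tilde{s}^\vee_m - \tilde{s}^\wedge_m \big) \:,
\eeq
where the inverses stand for geometric series in~$\B$. We also need the series
\beq \label{bdef}
b_m^< = (1+s_m \B)^{-1}\:, \qquad b_m^> = (1+\B s_m)^{-1}\:, \qquad
b_m = \B\, b_m^< = b_m^>\, \B \:.
\eeq
They satisfy the relations
\beq \label{brel}
b_m^< = 1 - s_m b_m \qquad \text{and} \qquad b_m^> = 1 - b_m s_m \:.
\eeq

To each order in~$\B$, our operators will be finite linear combinations of
chains $C_0 \B C_1 \cdots \B C_n$ with~$C_j \in \{p_m,k_m,s_m\}$.
If~$\B$ is smooth and the functions~$\B$, $x_i \B$ and~$x_i x_j \B$ are integrable,
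the kernel of every such chain is a tempered distribution on~$\R^4 \times \R^4$
(see~\cite[Lemma~2.2.2]{PFP}). This fact gives the individual terms their meaning, but it
does not enter the computations. As in~\cite{grotz}, the product of a chain of mass~$m$ with a
chain of mass~$m'$ is defined by multiplying the two neighboring free factors in momentum
space, as distributions in~$m$ and~$m'$. These products are as follows.

\begin{Lemma} \label{lemmafree}
For~$C_m \in \{p_m, k_m\}$,
\begin{gather}
p_m\, p_{m'} = k_m\, k_{m'} = \delta(m-m')\: p_m \:, \qquad
p_m\, k_{m'} = k_m\, p_{m'} = \delta(m-m')\: k_m \:, \label{rule1} \\
C_m\, s_{m'} = s_{m'}\, C_m = \pvm\: C_m \:, \label{rule2} \\
s_m\, s_{m'} = \pvm\: (s_m - s_{m'}) + \pi^2\, \delta(m-m')\: p_m \:. \label{rule3}
\end{gather}
\end{Lemma}
\begin{proof}
For~$q^2 \leq 0$ we have~$p_m=k_m=0$ and~$s_m=(\slashed{q}-m)^{-1}$, so that the claim reduces
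to the resolvent identity for matrices. For~$q^2>0$, the matrix~$\slashed{q}$ is diagonalizable
with real eigenvalues~$\mu$. On an eigenspace we set~$a=\mu-m$ and~$a'=\mu-m'$. Then
\[ p_m = \delta(a)\:, \qquad k_m = \epsilon(q^0)\, \delta(a)\:, \qquad s_m = \frac{\PP}{a}\:,
\qquad m-m'=a'-a \:. \]
Now~\eqref{rule1} and~\eqref{rule2} are immediate, and~\eqref{rule3} becomes the classical
Poincar\'e--Bertrand formula
\[ \frac{\PP}{a}\, \frac{\PP}{a'} = \frac{\PP}{a'-a} \Big( \frac{\PP}{a} - \frac{\PP}{a'} \Big)
+ \pi^2\, \delta(a)\, \delta(a') \:. \]
To verify it, insert~$\PP/a = \frac{1}{2i} \int \epsilon(t)\, e^{ita}\, dt$
and~$\delta(a) = \frac{1}{2 \pi} \int e^{ita}\, dt$. Comparing the coefficients
of~$-\frac{1}{4}\, e^{i(ta+t'a')}$, we are left with
\[ \epsilon(t)\, \epsilon(t') = \big( \epsilon(t) + \epsilon(t') \big)\, \epsilon(t+t') - 1 \:, \]
which holds both for equal and for opposite signs of~$t$ and~$t'$.
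\end{proof}

We next introduce a notation for the operator products. A {\em{word}} of degree~$n \geq 0$
is an expression
\[ F_1\, v\, F_2\, v \cdots v\, F_{n+1} \qquad \text{with} \qquad F_j \in \{1, \kappa\} \:. \]
Words are multiplied by concatenation, where~$1$ is the unit and~$\kappa^2=1$; there are no other
relations. We let~$\A$ be the algebra of formal series of words with complex coefficients.
A series whose part of degree zero is~$1$ or~$\kappa$ can be inverted in~$\A$ by a geometric series.
To a word we associate the operator
\beq \label{bracket}
\la F_1\, v \cdots v\, F_{n+1} \ra_m := \pi^n\; b_m^<\, C_1\, b_m \cdots b_m\, C_{n+1}\, b_m^> \:,
\qquad C_j = \begin{cases} p_m & \text{if~$F_j=1$} \\ k_m & \text{if~$F_j=\kappa$}\:. \end{cases}
\eeq
This operator is of the order~$\O(\B^n)$, so that~$\la \,.\, \ra_m$ extends linearly to all
of~$\A$. Every~$\la u \ra_m$ solves the Dirac equation~\eqref{dirac}, because
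$(i \slashed{\partial} + \B - m)\, b_m^< = i \slashed{\partial} - m$ annihilates~$p_m$ and~$k_m$.

The potential enters the rest of the paper only through the two elements
\beq \label{MN}
\boxed{ \quad N := 1 + v^2 \qquad \text{and} \qquad M := \kappa + v \kappa v \:. \quad }
\eeq
The first governs products, and the second gives the causal fundamental solution.

\begin{Prp} \label{prpprod}
For all~$u, w \in \A$,
\[ \la u \ra_m\, \la w \ra_{m'} = \delta(m-m')\: \la u N w \ra_m \:. \]
\end{Prp}
\begin{proof}
It suffices to consider words. Let~$C \in \{p_m,k_m\}$ be the last of the factors~$C_j$
in~$\la u \ra_m$, and~$C' \in \{p_{m'}, k_{m'}\}$ the first in~$\la w \ra_{m'}$.
By~\eqref{brel}, \eqref{rule2} and~\eqref{rule3},
\begin{align*}
C\, b_m^>\, b_{m'}^<\, C' &= C\, (1-b_m s_m)(1-s_{m'} b_{m'})\, C' \\
&= C C' + \pi^2\, \delta(m-m')\: C\, b_m\, p_m\, b_m\, C' \\
&\qquad + \pvm\: C\, \big[ b_m - b_{m'} + b_m\, (s_m - s_{m'})\, b_{m'} \big]\, C' \:.
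\end{align*}
The square bracket vanishes: by~\eqref{brel} and~\eqref{bdef}, it is equal to
\[ b_m\, b_{m'}^< - b_m^>\, b_{m'} = b_m^>\, \B\, b_{m'}^< - b_m^>\, \B\, b_{m'}^< = 0 \:. \]
In view of~\eqref{rule1}, the two remaining terms are~$\delta(m-m')$ times the contributions
of~$uw$ and~$u v^2 w$.
\end{proof}

From now on we mostly drop the index~$m$. Following~\cite{norm}, we write~$A \cdot B = C$
for the relation~$A_m B_{m'} = \delta(m-m')\, C_m$.

\begin{Prp} \label{prpk}
The causal fundamental solution is given by~$\tilde{k} = \la M^{-1} \ra$.
\end{Prp}
\begin{proof}
Pulling the two inverses in~\eqref{ktildef} out of the difference, we get
\[ \tilde{k} = (1+s^\vee \B)^{-1}\: \frac{s^\vee - s^\wedge}{2 \pi i}\: (1+\B s^\wedge)^{-1}
= (1+s^\vee \B)^{-1}\: k\: (1+\B s^\wedge)^{-1} \:. \]
Since~$b\,(1+s \B) = \B = (1+\B s)\, b$, we have the factorizations
\[ 1+s^\vee \B = (1+i \pi k b)(1+s \B) \qquad \text{and} \qquad
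1+\B s^\wedge = (1+\B s)(1-i \pi b k) \:. \]
Hence
\[ \tilde{k} = b^<\, (1+i \pi k b)^{-1}\, k\, (1-i \pi b k)^{-1}\, b^>
= \big\la (1+i \kappa v)^{-1}\, \kappa\, (1-i v \kappa)^{-1} \big\ra \:. \]
The inverse of the series in the last bracket
is~$(1-i v \kappa)\, \kappa\, (1+i \kappa v) = \kappa + v \kappa v = M$.
\end{proof}

\section{The Rescaled Fermionic Projector} \label{sec3}
According to Proposition~\ref{prpprod}, the linear map
\[ \Phi(u) := \la u N^{-1} \ra \qquad \text{satisfies} \qquad \Phi(u) \cdot \Phi(w) = \Phi(uw) \:. \]
Thus~$\Phi(1)$ is the unit for our operators, and Proposition~\ref{prpk} states that
\[ \tilde{k} = \Phi(T) \qquad \text{with} \qquad T := M^{-1} N = \kappa + \O(v^2) \:. \]
The square of~$\tilde{k}$ corresponds to~$Z := T^2 = 1 + \O(v^2)$. Its complex powers are defined by
the binomial series
\beq \label{Zalpha}
Z^\alpha := \sum_{n=0}^\infty \binom{\alpha}{n}\, (Z-1)^n \:, \qquad
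\binom{\alpha}{n} = \frac{\alpha (\alpha-1) \cdots (\alpha-n+1)}{n!} \:.
\eeq
They commute with~$T$, satisfy~$Z^\alpha Z^{\alpha'} = Z^{\alpha+\alpha'}$, and are the ordinary powers
if~$\alpha$ is an integer. Comparing degrees, one sees that~$Z^{1/2}$ is the only square root of~$Z$
whose part of degree zero is~$1$. The construction of~\cite{grotz} uses the absolute
value~$\tilde{p}$ of~$\tilde{k}$ and the inverse~$Y$ of~$\tilde{k} \cdot \tilde{k}$.

\begin{Def} \label{defP}
Set~$\tilde{p} = \Phi(Z^{1/2})$, $Y = \Phi(Z^{-1})$ and~$\tilde{t} = \frac{1}{2}\, (\tilde{p} - \tilde{k})$.
The fermionic projector is the operator
\[ P = \tilde{t} \cdot Y \cdot \tilde{t} \:. \]
\end{Def} \noindent
This is~\cite[Definition~3.1]{grotz} in our notation. Indeed, the operator written there
as~$\breve{b}^< u\, \breve{b}^>$ is~$\la N^{-1/2} u N^{-1/2} \ra = \Phi(N^{-1/2} u N^{1/2})$,
and the series called~$p+X$ there is~$N^{1/2} Z N^{-1/2}$. The conjugation drops out
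of the power series in~$X$ which define~$\tilde{p}$ and~$Y$.

\begin{Prp} \label{prpP}
The fermionic projector satisfies~\eqref{idem} and has the form
\beq \label{Pform}
P = \frac{1}{2}\, \big\la N^{-1} \big\ra - \frac{1}{2}\, \big\la T Z^{-1/2} N^{-1} \big\ra \:.
\eeq
\end{Prp}
\begin{proof}
Since~$T$ commutes with the powers of~$Z=T^2$,
\[ P = \Phi \Big( \frac{1}{4}\, \big( Z^{1/2} - T \big)^2\, Z^{-1} \Big)
= \Phi \Big( \frac{1}{2}\, \big( 1 - T Z^{-1/2} \big) \Big) \:. \]
This is~\eqref{Pform}. The last argument of~$\Phi$ is idempotent because~$(T Z^{-1/2})^2=1$.
\end{proof}

\section{The Expansion to All Orders} \label{sec4}
We can now state and prove the theorem of Finster and Grotz.
For a set~$Q \subset \N$, we let~$F_m(Q,n)$ be~$p_m$ if~$n \in Q$ and~$k_m$ otherwise.

\begin{Thm} \label{mainthm}
The fermionic projector of Definition~\ref{defP} is
$P_m = \frac{1}{2}\, (\tilde{p}^\res_m - \tilde{k}^\res_m)$ with
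\begin{align}
\tilde{p}^\res_m &= b_m^< \sum_{\beta=0}^\infty (i \pi)^{2 \beta}\: p_m\, (b_m p_m)^{2 \beta}\: b_m^> \:,
\label{pres} \\
\tilde{k}^\res_m &= b_m^< \sum_{r=0}^\infty \sum_{\rho=0}^r c(r,\rho)\, G_m(r,\rho)\: b_m^> \:.
\label{kres}
\end{align}
The coefficients and the operator products are
\begin{align*}
c(r,\rho) &= \pi^{2r}\: \frac{\Gamma(r-\rho+\frac{1}{2})}{\Gamma(-\rho+\frac{1}{2})\: r!} \:, \\
G_m(r,\rho) &= \sum_{\substack{Q \subset \{1, \ldots, 2r+1\} \\ \#Q = 2 \rho}} (-1)^{\sigma(Q)}\:
F_m(Q,1)\, b_m\, F_m(Q,2)\, b_m \cdots b_m\, F_m(Q,2r+1) \:,
\end{align*}
where~$\sigma(Q) = 1 + \sum_{n \in \{1, \ldots, 2r+1\} \setminus Q}\, n$.
\end{Thm} \noindent
For the proof, we let~$W(r,j) \in \A$ be the sum of all words~$F_1 v \cdots v F_{2r+1}$
in which exactly~$j$ of the letters~$F_n$ are equal to~$1$, each word taken with the sign
\[ (-1)^{\# \{ n \text{ even}\;:\; F_n = \kappa \}} \:. \]

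\begin{proof}[Proof of Theorem~\ref{mainthm}]
We evaluate the two brackets in~\eqref{Pform}. Since~$N^{-1} = \sum_\beta (-1)^\beta v^{2 \beta}$,
the first is~\eqref{pres}. For the second, Lemma~\ref{lemmapower} below with~$\alpha=-1/2$ gives
\[ \big\la T Z^{-1/2} N^{-1} \big\ra
= \sum_{r=0}^\infty \sum_{\rho=0}^r \binom{r-\rho-\frac{1}{2}}{r}\, \big\la W(r, 2\rho) \big\ra \:. \]
By the functional equation of the gamma function, the binomial coefficient is~$\pi^{-2r} c(r,\rho)$.
A word in~$W(r,2\rho)$ has an odd number of letters~$\kappa$. The number of those at even positions
therefore has the same parity as one plus the number of those at odd positions. This is the parity
of~$\sigma(Q)$ for~$Q=\{n : F_n=1\}$. Hence~$\la W(r,2\rho) \ra = \pi^{2r}\, b^<\, G(r,\rho)\, b^>$,
and we obtain~\eqref{kres}.
\end{proof}

The lemma which we just used is the heart of the argument.

\begin{Lemma} \label{lemmapower}
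For every~$\alpha \in \C$,
\beq \label{power}
T Z^\alpha N^{-1} = \sum_{r=0}^\infty \sum_{\rho=0}^r \binom{r-\rho+\alpha}{r}\, W(r, 2\rho) \:.
\eeq
\end{Lemma}
\begin{proof}
We compute with formal power series in a commuting variable~$\lambda$. By~\eqref{MN},
\[ \sum_{n=0}^\infty \lambda^n\, T^{n+1} N^{-1} = (1 - \lambda M^{-1} N)^{-1} M^{-1}
= (M - \lambda N)^{-1} = \big( (\kappa-\lambda) - v\, (\lambda-\kappa)\, v \big)^{-1} . \]
As~$(\kappa-\lambda)^{-1} = (\lambda+\kappa)/(1-\lambda^2)$, the geometric series for the last inverse is
\[ \sum_{r=0}^\infty \frac{1}{(1-\lambda^2)^{r+1}}\;
(\lambda+\kappa)\, \big[ v\, (\lambda-\kappa)\, v\, (\lambda+\kappa) \big]^r \:. \]
Multiplying out, each word of degree~$2r$ appears exactly once. It carries a factor~$\lambda$ for
each~$F_n=1$, and a minus sign for each~$\kappa$ at an even position. Thus
\beq \label{generate}
\boxed{ \quad \sum_{n=0}^\infty \lambda^n\, T^{n+1} N^{-1}
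= \sum_{r=0}^\infty \sum_{j=0}^{2r+1} \frac{\lambda^j}{(1-\lambda^2)^{r+1}}\: W(r,j) \:. \quad }
\eeq

We compare the coefficients of~$\lambda^{2l}$ for an integer~$l \geq 0$. On the left we
get~$T Z^l N^{-1}$. On the right only~$j=2\rho$ with~$0 \leq \rho \leq r$ contributes, and the coefficient
of~$\lambda^{2l}$ in~$\lambda^{2 \rho}\, (1-\lambda^2)^{-r-1}$ is~$\binom{r-\rho+l}{r}$.
This includes the case~$l<\rho$, where both numbers vanish because~$0 \leq r-\rho+l<r$.
Hence~\eqref{power} holds for~$\alpha=0,1,2,\ldots$.

Finally, the coefficient of any fixed word on either side of~\eqref{power} is a polynomial
in~$\alpha$. For the left side, this follows because only finitely many summands of~\eqref{Zalpha}
contribute in each degree. Polynomials which agree at infinitely many points are equal.
\end{proof}

The proof is now complete. We conclude with two by-products.

\begin{Remark}[\bf The other operators of the construction] \em \label{remeven}
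Comparing the coefficients of~$\lambda^{2l+1}$ in~\eqref{generate} instead, the same argument gives
\[ \Phi(Z^{\alpha+1}) = \sum_{r=0}^\infty \sum_{\rho=0}^r \binom{r-\rho+\alpha}{r}\,
\big\la W(r, 2\rho+1) \big\ra \qquad \text{for all~$\alpha \in \C$}\:. \]
The values~$\alpha=-1/2$ and~$\alpha=-2$ yield closed formulas for~$\tilde{p}$ and~$Y$, and thus also
for the operator~$\tilde{t}$ before rescaling. In particular, $\tilde{p}$ has the same
coefficients~$c(r,\rho)$ as~$\tilde{k}^\res$. \QEDrem
\end{Remark}

\begin{Remark}[\bf The replacement rule] \em
The light-cone expansion in~\cite[Section~6]{grotz} uses that~$\tilde{k}^\res$ turns into~$\tilde{k}$
if every factor~$p$ is replaced by~$k$. To see this, apply the homomorphism~$\A \rightarrow \C[[v]]$ with~$\kappa \mapsto 1$.
It identifies~$M$ with~$N$, and so it maps~$T Z^{-1/2} N^{-1}$ to~$(1+v^2)^{-1}$.
Therefore, the coefficients of the words of degree~$2r$ add up to~$(-1)^r$, and the replacement gives
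$\sum_r (-1)^r \la \kappa\, (v \kappa)^{2r} \ra = \la M^{-1} \ra = \tilde{k}$. \QEDrem
\end{Remark}

\begin{appendix}
\section{The Lowest Orders} \label{appA}
The first values of~$\pi^{-2r} c(r,\rho) = \binom{r-\rho-1/2}{r}$ are
\[ \begin{array}{c|cccc}
 & \rho=0 & \rho=1 & \rho=2 & \rho=3 \\ \hline
r=0 & 1 & & & \\
r=1 & 1/2 & -1/2 & & \\
r=2 & 3/8 & -1/8 & 3/8 & \\
r=3 & 5/16 & -1/16 & 1/16 & -5/16
\end{array} \]
Keeping the terms with~$r \leq 1$ in Theorem~\ref{mainthm} and Remark~\ref{remeven}, we find
\begin{align*}
\tilde{p}^\res &= b^< \big( p - \pi^2\, pbpbp \big)\, b^> + \O(\B^4) \:, \\
\tilde{k}^\res &= b^< \Big( k - \frac{\pi^2}{2} \big( kbkbk + kbpbp - pbkbp + pbpbk \big) \Big)\, b^> + \O(\B^4) \:, \\
\tilde{p} &= b^< \Big( p - \frac{\pi^2}{2} \big( pbpbp + pbkbk - kbpbk + kbkbp \big) \Big)\, b^> + \O(\B^4) \:.
\end{align*}
After inserting the series~\eqref{bdef}, these are the expansions listed in~\cite[Appendix~A]{grotz}.
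\end{appendix}

\begin{thebibliography}{99}

\bibitem{dirac}
P.A.M. Dirac, \emph{A theory of electrons and protons}, Proc. R. Soc. Lond. A \textbf{126} (1930), 360--365.

\bibitem{sea}
F.~Finster, \emph{Definition of the Dirac sea in the presence of external fields},
arXiv:hep-th/9705006, Adv. Theor. Math. Phys. \textbf{2} (1998), 963--985.

\bibitem{PFP}
F.~Finster, \emph{The Principle of the Fermionic Projector}, AMS/IP Studies in Advanced Mathematics,
vol.~35, American Mathematical Society, Providence, RI, 2006.

\bibitem{cfs}
F.~Finster, \emph{The Continuum Limit of Causal Fermion Systems}, arXiv:1605.04742,
Fundamental Theories of Physics, vol.~186, Springer, 2016.

\bibitem{grotz}
F.~Finster and A.~Grotz, \emph{The causal perturbation expansion revisited: Rescaling the interacting
Dirac sea}, arXiv:0901.0334, J. Math. Phys. \textbf{51} (2010), 072301.

\bibitem{intro}
F.~Finster, S.~Kindermann and J.-H. Treude, \emph{Causal Fermion Systems: An Introduction to Fundamental
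Structures, Methods and Applications}, arXiv:2411.06450.

\bibitem{hadamard}
F.~Finster, S.~Murro and C.~R\"oken, \emph{The fermionic projector in a time-dependent external potential:
Mass oscillation property and Hadamard states}, arXiv:1501.05522.

\bibitem{infinite}
F.~Finster and M.~Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally
hyperbolic manifolds II -- Space-times of infinite lifetime}, arXiv:1312.7209.

\bibitem{norm}
F.~Finster and J.~Tolksdorf, \emph{Perturbative description of the fermionic projector: Normalization,
causality and Furry's theorem}, arXiv:1401.4353, J. Math. Phys. \textbf{55} (2014), 052301.

\bibitem{GKP}
R.L. Graham, D.E. Knuth and O.~Patashnik, \emph{Concrete Mathematics}, second ed., Addison-Wesley, 1994.

\bibitem{newton}
R.G. Newton, \emph{Scattering Theory of Waves and Particles}, second ed., Springer, 1982.

\end{thebibliography}

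\end{document}
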